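\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{observation}{Observation}
\newcommand{\cs}{\textup{cs}}
\newcommand{\cpw}{\textup{cpw}}
\newcommand{\cost}{\textup{cost}}
\newcommand{\cA}{\mathcal{A}}
\setlist[enumerate]{label=\textup{(\alph*)}}

\begin{document}
\title{The complexity of connected graph searching with few searchers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A search strategy is connected if the clear edges form a connected subgraph after every move. Optimal connected strategies may need recontamination, whereas the known algorithms for an arbitrary fixed number of searchers find only monotone ones. We determine the parameterized complexity of the unrestricted problem for edge, node and mixed search. Whether $k$ searchers suffice for an $n$-vertex graph can be decided in time $f(k)\cdot n^{O(k^2)}$. Parameterized by $k$, the problem is XNL-complete and W[1]-hard, although connected pathwidth, its monotone counterpart, is fixed-parameter tractable. We also prove that $k$ searchers may need $n^{\Omega(k)}$ moves, and that for large $k$ neither connected search number at most $k$ nor connected pathwidth at most $k$ is characterized by finitely many forbidden contractions.
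\end{abstract}

\section{Introduction}\label{sec:intro}

In graph searching, a team of searchers has to clear a contaminated graph, and the contamination spreads back along every unguarded path. The algorithmic theory of the classical games rests on one fact: some optimal strategy is \emph{monotone}, that is, it never lets a clear edge become contaminated again \cite{LaPaugh,KP,BS}. This is what turns search numbers into width parameters such as pathwidth.

In \emph{connected} searching \cite{BFFS,BFFFNST} the clear edges must form a connected subgraph at all times. Here that fact fails: Yang, Dyer and Alspach \cite{YDA} found graphs in which recontamination saves searchers. There are therefore two parameters. The monotone one corresponds to the \emph{connected pathwidth} $\cpw(G)$. The subject of this work is the other one, the \emph{connected search number} $\cs(G)$, which is the least number of searchers in any connected strategy.

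\subsection{Related work}

Barri\`ere et al.\ \cite{BFFS,BFFFNST} showed that recontamination does not help in connected edge searching of trees, and solved that case in linear time. Dereniowski \cite{D12} proved that connected pathwidth is at most twice the pathwidth plus a constant, so all these parameters are within a constant factor of each other.

The complexity of connected searching with a small number of searchers was posed as a problem by Fomin at GRASTA 2017 \cite{GRASTA}. Dereniowski, Osula and Rz\k{a}\.zewski \cite{DOR} gave a polynomial algorithm for testing $\cpw(G)\le k$ when $k$ is fixed. Kant\'e, Paul and Thilikos \cite{KPT} improved the time to $2^{O(k^2)}n$ and covered monotone connected edge search as well. Both algorithms construct path decompositions, so they apply only to monotone strategies.

Best, Gupta, Thilikos and Zoros \cite{BGTZ} proved that the connected mixed search number is closed under contractions, and listed the 177 contraction obstructions for two searchers. They asked whether the obstruction set is finite for every $k$. The same question for connected pathwidth is left open in \cite{KPT}.

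\subsection{Motivation}

To our knowledge, it was not known whether $\cs(G)\le k$ can be tested in polynomial time for every fixed $k$. Exhaustive search does not do it, because $k$ searchers can split the graph into linearly many parts, each of which may be clear or contaminated. One also cannot clear these parts greedily: an extra clear part may be cut off from the rest by a later recontamination, which makes the strategy illegal.

Once a polynomial algorithm exists, it is natural to expect that it can be made FPT, as happened in the monotone case. We show that this expectation is wrong unless $\textup{FPT}=\textup{W[1]}$. With recontamination, connected strategies can simulate arbitrary nondeterministic computations on $\Omega(k\log n)$ bits of memory.

\subsection{Outline}

Section~\ref{sec:def} defines the games. All statements about $\cs$ hold for each of edge, node and mixed search. Sections~\ref{sec:alg} and~\ref{sec:analysis} give an algorithm that decides $\cs(G)\le k$ in time $f(k)\cdot n^{O(k^2)}$ (Theorem~\ref{thm:alg}). Branches, and the idea of clearing many of them in one jump, come from \cite{DOR}, which builds on \cite{DKZ}. The new part is a normal form for strategies that are not monotone.

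Section~\ref{sec:lower} proves that the problem is XNL-complete, that the Exponential Time Hypothesis (ETH) excludes the exponent $o(k)$, and that strategies may have to be very long (Theorem~\ref{thm:hard}). The reduction uses a pebble game related to shortest path reconfiguration \cite{Bonsma} and to tape reconfiguration \cite{BDMMP}. The same gadgets answer the questions on obstructions in the negative, both for $\cs$ and for $\cpw$ (Theorems~\ref{thm:mso} and~\ref{thm:cpw}). Section~\ref{sec:open} lists open problems.

\section{Definitions}\label{sec:def}

Let $G=(V,E)$ be a connected simple graph with $n\ge2$ vertices. For $D\subseteq V$, let $N(D)$ be the set of vertices outside $D$ with a neighbor in $D$, and let $E(D)$ be the set of edges with at least one end in $D$. We identify a set of edges with the subgraph it forms, and the empty set counts as connected. A set of edges \emph{links} $X\subseteq V$ if one of its components contains all of $X$.

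An \emph{$X$-bridge} is either a single edge with both ends in $X$, or a set $E(D)$ where $D$ is (the vertex set of) a component of $G-X$. A component $D$ of $G-X$ with $N(D)=X$ is an \emph{$X$-branch}.

A \emph{position} consists of a placement of searchers on vertices, possibly several on one vertex, and a set $A$ of \emph{clear} edges. The other edges are \emph{contaminated}. If $S$ is the set of occupied vertices, then $A$ is a union of $S$-bridges. A \emph{move} places a searcher, removes one, or slides one along an edge.
\begin{itemize}
\item In \emph{edge search}, a slide clears its edge.
\item In \emph{node search} there are no slides, and an edge is cleared when both its ends are occupied.
\item In \emph{mixed search} both ways of clearing apply.
\end{itemize}
If a move clears the set $C$ and leaves $S'$ occupied, then the new clear set is the union of the $S'$-bridges contained in $A\cup C$. A \emph{connected strategy} starts with no searchers and $A=\emptyset$, ends with $A=E$, and keeps $A$ connected. We fix any one of the three games and let $\cs(G)$ be the least $k$ for which some connected strategy never has more than $k$ searchers on the graph.

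A branch $D$ is \emph{empty} if it contains no searcher, \emph{clear} if $E(D)\subseteq A$, and \emph{contaminated} if $E(D)\cap A=\emptyset$. If $X$ is occupied, each empty $X$-branch is either clear or contaminated, and we call this its \emph{status}. A move is \emph{in $D$} if it brings a searcher to, or takes one from, a vertex of $D$. The rules give the following.

\begin{observation}\label{obs:local}
Let $D$ be an $X$-branch, and let $X$ be occupied before and after a move.
\begin{enumerate}
\item If the move is in $D$, it does not change $A\setminus E(D)$. Its effect on $E(D)$ depends only on $A\cap E(D)$ and the searchers in $D$.
\item Otherwise it does not change $A\cap E(D)$, and its effect on the other edges does not depend on $A\cap E(D)$ or the searchers in $D$.
\item Every $X$-bridge that is clear before the move is clear after it.
\end{enumerate}
\end{observation}

So while $X$ stays occupied, the moves in $D$ can be \emph{deleted} from a sequence of moves or \emph{copied} into another one. When deleting, we replace a slide between $D$ and $X$ by a placement or removal at its end in $X$. When copying, a slide from $x\in X$ into $D$ is preceded by a placement on $x$, and a slide from $D$ to $x$ is followed by a removal from $x$. The number of additional searchers needed for the copy is the largest number simultaneously present in $D$.

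Since $X$ separates $D$ from the rest of the graph, we also have the following.

\begin{observation}\label{obs:conn}
Let $X\neq\emptyset$, let $D$ be an $X$-branch, and let $A\subseteq E$ be connected.
\begin{enumerate}
\item If $A\not\subseteq E(D)$, then every component of $A\cap E(D)$ meets $X$.
\item If $A\setminus E(D)$ links $X$, then $A\setminus E(D)$ and $A\cup E(D)$ are connected and cover the same vertices outside $D$ as $A$.
\item If there is another $X$-branch, then $E\setminus E(D)$ is connected and links $X$.
\end{enumerate}
\end{observation}

A path decomposition is \emph{connected} if the union of every prefix of its bags induces a connected subgraph, and $\cpw(G)$ is the least width of such a decomposition. XNL is the class of parameterized problems decidable in nondeterministic space $f(k)\log n$; completeness refers to parameterized logspace reductions \cite{EST}. Throughout, $f$ denotes a computable function.

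\section{The algorithm}\label{sec:alg}

Fix $k\ge1$. A \emph{bottleneck} is a nonempty set $X$ with $|X|\le k$ that has more than $3k+1$ branches.

The algorithm solves a family of \emph{tasks}. Each task has a set $R$ of pinned vertices, a number $c$ of free searchers, and a start position.
\begin{itemize}
\item The \emph{main task} has $R=\emptyset$ and $c=k$. It starts with no searchers and $A=\emptyset$.
\item For a branch $D$ of a bottleneck $X$ and $0\le c\le k-|X|$, the \emph{task $(D,c)$} has $R=X$. It starts with one searcher on each vertex of $X$ and $A=E\setminus E(D)$.
\end{itemize}
Put $K=|R|+c$. A position is \emph{legal} if $R$ is occupied, $A$ is connected, and there are at most $K$ searchers. The \emph{final} position has $A=E$, one searcher on each vertex of $R$, and no other searchers. A \emph{solution} is a sequence of moves that leads through legal positions from the start to the final position. Thus $\cs(G)\le k$ if and only if the main task has a solution.

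Let $\cost(D)$ be the least $c$ for which $(D,c)$ has a solution. It is $\infty$ if there is no such $c$ or if $N(D)$ is not a bottleneck.

\subsection{States}

Fix a task with $c$ free searchers, and put $\gamma(D)=\min\{\cost(D),c\}$. These values are determined by the tasks with fewer than $c$ free searchers. For each $X$, sort the $X$-branches by increasing $\gamma$, breaking ties by a fixed order of the vertices. The \emph{rank} of $D$ is its place in this list, starting from $1$. The \emph{type} of $D$ is the triple
\[\bigl(N(D),\ \gamma(D),\ \min\{\textup{rank}(D),3k+2\}\bigr).\]

A \emph{state} is a legal position, with occupied set $S$, for which there is a set $Z$ of at most $7k^2$ vertices with this property: components of $G-S$ that avoid $Z$ and have the same type have the same status.

A state is described by the placement of the searchers, the set $Z$, and one bit for each edge inside $S$, for each component meeting $Z$, and for each of at most $2^k(k+1)(3k+2)$ types. The description has $f(k)+O(k^2\log n)$ bits. The start position and the final position are states.

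\subsection{Extension rules}

We allow two kinds of transitions between legal positions.
\begin{description}
\item[step:] Make one move.
\item[jump:] Choose an occupied bottleneck $X\not\subseteq R$, each vertex of which is incident with a clear edge. Let $\theta$, the \emph{spare} of the jump, be $K$ minus the current number of searchers. Choose a nonempty family of empty contaminated $X$-branches of cost at most $\theta$, and add their edges to $A$. The searchers stay where they are.
\end{description}
We call the latter an \emph{$X$-jump}, and say that the chosen branches are \emph{jumped}. Since $X\not\subseteq R$, we have $\theta<c$. Hence $\cost(D)\le\theta$ is equivalent to $\gamma(D)\le\theta$.

\subsection{Summing up}

The tasks are processed by increasing $c$, so the values $\gamma$ are known when they are needed. For each task we list all states, determine which pairs are joined by a step or a jump, and test whether the final position is reachable from the start. The answer for the main task is the output.

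\section{The analysis}\label{sec:analysis}

Fix a task. An \emph{extended solution} is a sequence of steps and jumps from the start to the final position. Its positions are legal, but need not be states. We first show that jumps add no power.

\begin{lemma}\label{lem:jump}
Every $X$-jump can be replaced by moves through legal positions. The searchers already present stay in place, and additional ones are used only on $X$ and in the jumped branches.
\end{lemma}
\begin{proof}
Treat the jumped branches one at a time. For a branch $D$, copy the moves in $D$ from a solution of $(D,\cost(D))$. This takes at most $\cost(D)\le\theta$ additional searchers. By Observation~\ref{obs:conn}(a), applied in that solution, each component of the clear part of $E(D)$ meets $X$. Every vertex of $X$ lies on the connected set of previously clear edges, so the clear set stays connected.
\end{proof}

For the converse, suppose that the task has a solution. Give weight $2$ to a slide and weight $1$ to a placement or removal. Choose an extended solution that lexicographically minimizes $(\Phi_1,\Phi_2,\Phi_3)$, where
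\begin{itemize}
\item $\Phi_1$ is the total weight of its steps,
\item $\Phi_2$ is the sum of the ranks of the jumped branches,
\item $\Phi_3$ is the sum of the times at which they are jumped.
\end{itemize}
In $\Phi_2$ and $\Phi_3$ a branch is counted each time it is jumped. Let $S_t$ and $A_t$ be the occupied set and the clear set at time $t=0,\ldots,\ell$. Our goal is to prove that all these positions are states. In the modifications below, a jump that loses all its branches is discarded.

In Lemmas~\ref{lem:visit}--\ref{lem:jumps}, $X$ is a bottleneck not contained in $R$. A \emph{visit} to an $X$-branch $D$ is a time interval $[t_0,t_1]$ with $t_1\ge t_0+2$ in which $X$ is occupied and $D$ is empty exactly at times $t_0$ and $t_1$.

\begin{lemma}\label{lem:visit}
If $[t_0,t_1]$ is a visit to $D$, then $D$ is contaminated at time $t_0$, and $A_t\setminus E(D)$ fails to link $X$ for some $t\in[t_0,t_1]$.
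\end{lemma}
\begin{proof}
Suppose otherwise. The branch $D$ itself is not jumped during the visit. Consider an $X'$-jump during the visit. Its branches are connected and avoid $X$. So if $X'$ meets $D$, they all lie in $D$, and we say that the jump is in $D$. If $X'$ does not meet $D$, the jump does not affect $E(D)$.

Delete all moves and jumps in $D$ from the visit. This decreases $\Phi_1$, because the first move of the visit is either dropped or changed from a slide to a removal. Now $D$ keeps its status from time $t_0$, and everything outside $D$ evolves as before.

If $D$ is clear at $t_0$, no set $A_t$ changes, and we contradict minimality. So $D$ is contaminated at $t_0$, and $A_t\setminus E(D)$ links $X$ throughout the visit. By Observation~\ref{obs:conn}(b), the new positions are legal and the remaining jumps are allowed. If $D$ was contaminated at $t_1$, we again contradict minimality.

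It remains to consider the case that $D$ was clear at $t_1$. Let $o$ be the least number of searchers outside $D$ during the visit, attained at time $t$. In the original visit, expand the jumps in $D$ using Lemma~\ref{lem:jump}. We obtain moves in $D$ that clear $E(D)$ with at most $K-o$ searchers in $D$ at any time, and every component of the clear part of $E(D)$ always meets $X$. Note that $K-o\le k-|X|$. By Observation~\ref{obs:conn}(c), a copy of these moves solves the task $(D,K-o)$. Hence $\cost(D)\le K-o$.

After the deletion there are exactly $o$ searchers at time $t$, so we can insert a jump of $D$ there. By Observation~\ref{obs:conn}(b), the subsequent positions and jumps remain valid, and we arrive at the original position of time $t_1$. This is an extended solution with smaller $\Phi_1$, a contradiction.
\end{proof}

Let $[a,b]$ be a maximal time interval in which $X$ is occupied. Since $S_0=S_\ell=R$, we have $0<a\le b<\ell$. Call an $X$-branch \emph{inner} if it is empty at times $a-1$ and $b+1$. At most $2k$ branches are not inner. We have $S_a\subseteq S_{a-1}\cup X$ and $S_b\subseteq S_{b+1}\cup X$, so inner branches are also empty at times $a$ and $b$.

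Let $t^*$ be the first time in $[a,b]$ at which some $X$-branch is clear, or $\infty$ if there is none. By Observation~\ref{obs:local}(c), that branch remains clear, and links $X$, until time $b$.

\begin{lemma}\label{lem:inner}
\begin{enumerate}
\item All inner branches have the same status at time $a$.
\item The position at time $b+1$ depends on the statuses of the inner branches at time $b$ only through whether they are all clear.
\item An inner branch that is empty at a time $t\in[t^*,b]$ stays empty until time $b$.
\end{enumerate}
\end{lemma}
\begin{proof}
At time $a-1$ some vertex of $X$ is unoccupied, and it has a neighbor in every inner branch. So the edges of all inner branches lie in one $S_{a-1}$-bridge. The next move clears none of these edges and ends with $X$ occupied, so it does not change their status. This gives (a).

Likewise, these edges lie in one $S_{b+1}$-bridge, and the move from $b$ to $b+1$ clears none of them. This gives (b).

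If (c) fails for $D$, then some visit to $D$ starts at or after $t^*$. By Lemma~\ref{lem:visit}, $D$ is contaminated at its start. So another $X$-branch is clear and links $X$ throughout the visit, contradicting the same lemma.
\end{proof}

\begin{lemma}\label{lem:jumps}
\begin{enumerate}
\item If some inner branch is contaminated at time $b$, then every inner branch jumped during $[a,b]$ has rank at most $3k+1$.
\item If all inner branches are clear at time $b$, then after an $X$-jump in $[a,b]$ with spare $\theta$, every empty inner branch of cost at most $\theta$ is clear.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let an inner branch $D$ be jumped from time $t$ to $t+1$. Then $t+1\ge t^*$, so $D$ stays empty until $b$. Suppose that another $X$-branch is clear at time $t+1$. Omit $D$ from the jump. By Observation~\ref{obs:conn}(b), all positions and jumps up to time $b$ remain valid. By Lemma~\ref{lem:inner}(b), the position at time $b+1$ is unchanged. This decreases $\Phi_2$, a contradiction.

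So $D$ is the only clear $X$-branch at time $t+1$. As this applies to every jumped inner branch, no other inner branch is jumped during $[a,b]$.

Suppose that the rank of $D$ exceeds $3k+1$. Among the first $3k+1$ branches, at most $2k$ are not inner and at most $k$ are nonempty at time $t$. So one of them, $D'$, is inner and empty. It stays empty and contaminated until $b$, and $\gamma(D')\le\gamma(D)$. Jump $D'$ instead of $D$. As $E(D')$ links $X$, Observation~\ref{obs:conn}(b) shows again that everything up to time $b$ remains valid. Now $D$ is contaminated at time $b$, so the position at time $b+1$ is unchanged. Once more $\Phi_2$ decreases.

(b) Suppose that such a branch $D$ is contaminated after the jump. By Lemma~\ref{lem:inner}(c) it stays empty until $b$, so it belongs to a later $X$-jump in $[a,b]$. Move it to the earlier jump. In between, a clear branch links $X$, so everything remains valid. This keeps $\Phi_1$ and $\Phi_2$ and decreases $\Phi_3$.
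\end{proof}

The next lemma is the core of the analysis. There may be exponentially many bottlenecks among the occupied vertices, and we need one small set $Z$ that serves them all.

\begin{lemma}\label{lem:states}
For every $T\in[0,\ell]$, the position at time $T$ is a state.
\end{lemma}
\begin{proof}
For $t\le T$, let $Y_t=S_t\cap S_{t+1}\cap\cdots\cap S_T$, and let $B_t$ be the union of the $Y_t$-bridges contained in $A_t$. These bridges stay clear until time $T$, and $Y_t$ grows with $t$. Hence $B_t\subseteq B_{t'}\subseteq A_{t'}$ whenever $t\le t'\le T$.

The components of $B_t$ induce a partition of a subset of $S_T$. As $t$ grows, this partition can change only by gaining vertices or merging classes. So it changes at most $2k$ times. Call $\tau$ \emph{critical} if the partitions at $\tau-1$ and $\tau$ differ.

For $s\in S_T\setminus R$, let $[a_s,b_s]$ be the maximal interval containing $T$ in which $s$ is occupied. Let $Z$ consist of
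\begin{itemize}
\item $S_{\tau-1}\cup S_\tau$ for all critical $\tau$,
\item $S_{a_s-1}\cup S_{b_s+1}$ for all $s\in S_T\setminus R$,
\item one vertex of $D_0$, if the task is $(D_0,c)$.
\end{itemize}
Then $|Z|\le4k^2+2k^2+1\le7k^2$.

Fix $X\subseteq S_T$, and call an $X$-branch \emph{ordinary} if it avoids $S_T\cup Z$. We must show that the status of an ordinary branch at time $T$ is determined by its type. If $X$ is not a bottleneck, its branches have distinct types. If $X$ is a bottleneck contained in $R$, the ordinary branches are components of $G-R$ other than $D_0$, and they are always clear.

So let $X\not\subseteq R$ be a bottleneck, and let $[a,b]$ be the maximal interval containing $T$ in which $X$ is occupied. Then $a=a_s$ and $b=b_{s'}$ for some $s,s'\in X\setminus R$. Hence all ordinary branches are inner. If the inner branches are clear at time $a$, they are clear at time $T$. If $t^*>T$, none of them is clear at time $T$. By Lemma~\ref{lem:inner}(a), we may therefore assume that they are all contaminated at time $a$, and that $t^*\le T$.

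We claim that no visit $[t_0,t_1]$ to an ordinary branch $D$ has $t_1\in[t^*,T]$. Suppose that one does. Some $X$-branch is clear at time $t_1$ and $X\subseteq Y_{t_1}$, so $B_{t_1}$ links $X$. On the other hand, $D$ is contaminated at $t_0$, so $B_{t_0}\subseteq A_t\setminus E(D)$ for all $t\in[t_0,t_1]$. By Lemma~\ref{lem:visit}, $B_{t_0}$ does not link $X$. Thus some $\tau$ with $t_0<\tau\le t_1$ is critical. The branch $D$ is nonempty at time $\tau-1$ or $\tau$, so it meets $Z$. This contradiction proves the claim.

An ordinary branch is empty at times $a$ and $T$. By the claim, it is empty at all times $t\in[a,T]$ with $t\ge t^*-1$. Consequently it is clear at time $T$ if and only if it is jumped during $[a,T]$.

In case (a) of Lemma~\ref{lem:jumps}, all ordinary branches of rank above $3k+1$ are therefore contaminated, and the remaining ones have distinct types. In case (b), let $\theta$ be the largest spare of an $X$-jump in $[a,T]$, or $-1$ if there is no such jump. Every $X$-jump in $[a,T]$ starts at time at least $t^*-1$, when all ordinary branches are empty. So an ordinary branch $D$ is clear at time $T$ if and only if $\gamma(D)\le\theta$. In both cases the type determines the status.
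\end{proof}

\begin{theorem}\label{thm:alg}
For each of edge, node and mixed search, one can decide whether $\cs(G)\le k$ in time $f(k)\cdot n^{O(k^2)}$. Parameterized by $k$, the problem belongs to XNL.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:jump} and~\ref{lem:states} and induction on $c$, the algorithm answers every task correctly. There are $f(k)n^{O(k)}$ tasks, each with $f(k)n^{O(k^2)}$ states. Whether two states are joined by a step or a jump can be tested in polynomial time. This gives the time bound.

For the space bound, we show by induction on $c$ that tasks with $c$ free searchers can be decided in nondeterministic space $f(k)\log n$. Guess the sequence of states, storing two descriptions at a time. To recover the status of an edge from a description, and to verify a transition, we need a bounded number of nested subroutines. They test connectivity, count branches to find ranks, and evaluate $\gamma$, which means deciding tasks with fewer free searchers. Nondeterministic space is closed under complement \cite{Imm,Sze}, so both outcomes of each test can be certified. The recursion has depth at most $k+1$, and each level multiplies the space by at most a constant and adds $f(k)\log n$.
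\end{proof}

Expanding the jumps recursively by Lemma~\ref{lem:jump} also produces a strategy, in polynomial time for every fixed $k$.

\section{The lower bounds}\label{sec:lower}

\subsection{A pebble game}

An \emph{instance} $(H,r,g,\beta)$ consists of a loopless digraph $H$ with at least three vertices, distinct vertices $r$ (the root) and $g$ (the goal), and an integer $\beta\ge3$. We require that $g$ has an arc to every other vertex, and that the graph underlying $H-\{r,g\}$ has a path decomposition with bags of size at most $\beta-2$.

A \emph{configuration} is a set $P\ni r$ of at most $\beta$ vertices such that $H[P]$ is connected when directions are ignored. A \emph{play} is a sequence of configurations starting from $\{r\}$. Each is obtained from the previous one by \emph{adding} an out-neighbor of one of its vertices, or by \emph{deleting} vertices. A play is \emph{winning}, and stops, when $g$ is added.

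To make searchers respect the direction of an arc $(u,v)$, we replace it by a \emph{gate} of width $w$. The gate has vertices $x_1,\ldots,x_{2m}$, where $m=(k+2)w$, and edges $x_ix_j$ for $0<|i-j|\le w$. It is attached by the edges $ux_1$ and $vx_m$. So the tail is attached at one end of the gate and the head at its middle. We use two properties.
\begin{enumerate}[label=(G\arabic*)]
\item Inside the gate every vertex has at least $w$ neighbors, and all but the first $w$ and the last $w$ vertices have $2w$ neighbors.
\item Inside the gate, every path joining two of the sets $\{x_1,\ldots,x_w\}$, $\{x_m\}$ and $\{x_{2m-w+1},\ldots,x_{2m}\}$ has more than $k$ vertices.
\end{enumerate}

Given $k\ge2\beta+3$, put $w=k-\beta-2$, so that $2w+2>k$. Replace every arc of $H$ by a gate of width $w$, take two copies of the result, and identify their roots. Call this graph $F$. Obtain $G$ by replacing every edge of $F$ by $k+2$ paths of length two, called its \emph{strands}.

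\begin{lemma}\label{lem:pebble}
The instance has a winning play if and only if $\cs(G)\le k$. Moreover, from a connected strategy with $k$ searchers and $q$ moves one obtains a winning play with at most $q$ additions.
\end{lemma}
\begin{proof}
\emph{From plays to strategies.} Let $xy\in E(F)$. Suppose that $x$ and $y$ are occupied, and that either $x$ is incident with a clear edge or nothing is clear yet. Then one auxiliary searcher clears the strands of $xy$ one by one, keeping $A$ connected. In node search it visits their middle vertices, and in the other games it slides from $x$ to $y$.

A gate $(u,v)$ whose tail is occupied can be cleared as follows. Occupy $x_1$ and clear $ux_1$. For $j=2,\ldots,2m$, occupy $x_j$, clear its edges to earlier vertices, and release $x_{j-w}$ if $j>w$. When $j=m$, also occupy $v$ and clear $x_mv$. Finally release the rest of the gate. If at most $\beta$ vertices of $H$ are occupied, counting $v$, this uses at most $\beta+(w+1)+1=k$ searchers.

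Suppose that, in one copy, $r$ and $g$ are the only occupied vertices, the gate $(g,r)$ is clear, and all gates with an end outside $\{r,g\}$ are contaminated. Then the copy can be \emph{completed} along the path decomposition of $H-\{r,g\}$. When a vertex $v$ is introduced, clear the gate $(g,v)$ and then all other gates between $v$ and occupied vertices. When $v$ is forgotten, release it. At the end clear the gate $(r,g)$, if there is one, and release $g$. No recontamination occurs.

Start at the goal of the first copy, clear the gate $(g,r)$, and complete that copy. The root stays occupied from now on. In the second copy, follow the play. The occupied set is the current configuration $P$, and the clear gates are those with both ends in $P$.
\begin{itemize}
\item To add $v\neq g$, clear a gate from $P$ to $v$, and then the other gates between $P$ and $v$.
\item Delete vertices one at a time, in an order that keeps $P$ connected. Releasing $v$ recontaminates exactly the gates at $v$, since the gate $(g,v)$ is contaminated.
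\item To add $g$, clear a gate from $P$ to $g$ and then the gate $(g,r)$. Release the vertices other than $r$ and $g$ one at a time, keeping the clear gates connected. Then complete the copy.
\end{itemize}

\medskip
\emph{From strategies to plays.} Consider a connected strategy with $k$ searchers. In each position, let $U$ be the set of vertices of $F$ incident with a clear edge of $G$. Then $F[U]$ is connected.

A strand is \emph{free} if its middle vertex is unoccupied. An edge of $F$ is \emph{swept} if at least two of its free strands are clear. A gate vertex is \emph{finished} if all its edges inside the gate are swept, and a gate is \emph{active} if it has a finished vertex. If $x\in U$ is unoccupied, then all free strands at $x$ are clear, so all edges of $F$ at $x$ are swept. This gives:
\begin{itemize}
\item[$(*)$] If $x\in U$ is unoccupied, all its neighbors in $F$ belong to $U$. In an inactive gate, all vertices of $U$ are occupied.
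\end{itemize}

Consider the last time at which one of the two copies has no vertex in $U\setminus\{r\}$. From now on we look only at this copy and at later times. At these times $U$ meets both copies outside $r$. So the part of $U$ in our copy is connected and contains $r$.

Let $Q$ be the subgraph of $H$ formed by $r$ and the arcs whose gates are active. By (G2) and $(*)$, a path of $F[U]$ can cross only active gates. Also, an active gate meets $U$, and hence has an end in $U$. Therefore $Q$ is connected and contains all vertices of $H$ that lie in $U$.

\medskip\noindent
\textbf{Claim.} \emph{A move activates at most one gate. If it activates the gate $e$, then the following hold just before the move. The tail of $e$ is in $U$. If no gate with tail $g$ is active, then $|V(Q)|\le\beta$.}

\medskip
A move vacates at most one vertex, and a strand that is free before and after the move cannot become clear. So at most one edge $xy$ of $F$ becomes swept, and at most one gate becomes active. Just before the move, $xy$ has an occupied strand and exactly one free clear strand. In particular $x,y\in U$.

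Let $x_i$ be a vertex of $e$ that becomes finished. Its other edges in the gate were already swept. So before the move $x_i$ and all its neighbors in the gate are in $U$, and by $(*)$ they are occupied. One more searcher stands on a strand. As $2w+2>k$, (G1) shows that $x_i$ is among the first $w$ or the last $w$ vertices. It is joined in $F[U]$ to an end of $e$, and at most $k$ vertices of the gate are in $U$. By (G2), $i\le w$ and this end is the tail.

We have found $w+2$ searchers, standing on $x_1,\ldots,x_{2w}$ and on a strand. We now assign a further searcher to each $v\in V(Q)$.
\begin{itemize}
\item If $v$ is occupied, take a searcher on $v$.
\item If $v\in U$ is unoccupied and $v\ne g$, take one on the vertex $x_m$ of the gate $(g,v)$. It exists by $(*)$.
\item If $v=g\in U$ is unoccupied, take one on the vertex $x_1$ of a gate with tail $g$ other than $e$. It exists by $(*)$.
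\item If $v\notin U$, choose an active gate with end $v$. It meets $U$. If none of its vertices in $U$ were occupied, then $(*)$ would put the whole gate and $v$ in $U$. So take a searcher in this gate. Its other end is in $U$, so the gate is chosen only once.
\end{itemize}
These searchers are distinct from each other and from the first $w+2$. Hence $|V(Q)|\le k-w-2=\beta$, proving the claim.

\medskip
At the time from which we started, our copy has no active gate, and the next move cannot activate one. At the end all gates are active. Let $e_1,\ldots,e_p$ be the gates activated, in order and with repetitions, up to the first one with tail $g$. Let $Q_i$ be the graph $Q$ just before $e_i$ is activated. By the claim, $V(Q_i)$ is a configuration containing the tail of $e_i$. Moreover $V(Q_1)=\{r\}$, $g\in V(Q_p)$ and $Q_{i+1}\subseteq Q_i+e_i$.

If $V(Q_{i+1})\subseteq V(Q_i)$, we pass from one to the other by deleting. Otherwise the head $v$ of $e_i$ is the only new vertex, and $e_i$ is the only arc of $Q_{i+1}$ at $v$. Then $V(Q_{i+1})\setminus\{v\}$ is a configuration that lies in $V(Q_i)$ and contains the tail of $e_i$. We delete down to it and add $v$. This gives a winning play with fewer than $p$ additions.
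\end{proof}

\subsection{Simulating automata}

Automata are nondeterministic, with one initial state and no empty transitions. An automaton is \emph{thin} if its alphabet is $\Sigma=\{-,?,+,|\}$ and the graph underlying its transitions has pathwidth at most $4$.

\begin{lemma}\label{lem:thin}
From automata $\cA_1,\ldots,\cA_h$ over any alphabet one can construct $h+1$ thin automata that accept a common word if and only if $\cA_1,\ldots,\cA_h$ do. Their shortest common word is at least as long as that of $\cA_1,\ldots,\cA_h$.
\end{lemma}
\begin{proof}
Let each $\cA_j$ have states $0,\ldots,N-1$ and initial state $0$.

The first thin automaton is a \emph{controller}. It has a state $o$, which is initial and is its only accepting state. For every letter $a$ it has states $o_{a,0},\ldots,o_{a,h}$, where $o_{a,0}=o_{a,h}=o$. For every $a$-transition from $p$ to $q$ in $\cA_j$, it has a new path from $o_{a,j-1}$ to $o_{a,j}$ spelling the block ${-}^p\,?\,{+}^q\,|$. Bags consisting of $o$, $o_{a,j-1}$, $o_{a,j}$ and two consecutive states of a path show that it is thin.

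The other $h$ automata are \emph{counters}. Counter $j$ has states $(v,i)$ with $0\le v<N$ and $i\in\mathbb{Z}_h$, and starts in $(0,1)$. The letter $|$ increases $i$. When $i\ne j$, the other letters leave the state unchanged. When $i=j$, the letters $-$ and $+$ decrease and increase $v$ within its range, and $?$ can be read only if $v=0$. The counter accepts in $(v,1)$ if $v$ is accepting in $\cA_j$. Its graph is a path with a cycle attached at each vertex, so it is thin.

The controller spells rounds of $h$ blocks, one round for each input letter. Counter $j$ can read the $j$-th block ${-}^p\,?\,{+}^q\,|$ of a round exactly when its value is $p$, and its value then becomes $q$. So common words of the thin automata encode accepting runs of all $\cA_j$ on one word.
\end{proof}

\begin{lemma}\label{lem:automata}
There is a constant $\kappa$ with the following property. From $h\ge2$ thin automata one can construct an instance with $\beta=\kappa h$ that has a winning play if and only if the automata accept a common word. The number of additions in a winning play is at least the length of the shortest common word.
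\end{lemma}
\begin{proof}
Modify each automaton so that it accepts $\#y\$^h$ instead of $y$. To do so, add a new initial state $q_0$, and a path of $\$$-transitions from the accepting states to a single new accepting state. The pathwidth stays bounded by a constant.

A \emph{label} is a pair consisting of a letter of $\Sigma\cup\{\#,\$\}$ and a \emph{phase} in $\mathbb{Z}_3$. There is one additional label $*$, of phase $0$. The \emph{cell} of an automaton is the following digraph. Its vertices are the \emph{initial vertex} $(q_0,*,(\#,1))$ and all triples $(q,\lambda,\mu)$ where $q$ is a state, $\lambda,\mu\neq*$ are labels, and the phase of $\mu$ is one more than that of $\lambda$. There is an arc from $(q,\lambda,\mu)$ to $(q',\mu,\nu)$ if the automaton can go from $q$ to $q'$ on the letter of $\mu$. Cells have bounded pathwidth, and no arc of a cell enters its initial vertex.

Put $L=2h-1$. The digraph $H$ consists of $g$ and of \emph{layers} numbered $-M,\ldots,L$. Layer $j$ contains a vertex $s_j$, and $r=s_{-M}$. In addition, layer $2i-1$ contains the cell of automaton $i$ for $1\le i\le h$, and layer $2i$ contains a copy of the set of labels for $1\le i<h$. For $j\ge1$, let $z_j$ be the initial vertex or the label $*$ in layer $j$. Besides the arcs of the cells and the arcs from $g$ to all vertices, there are arcs
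\begin{itemize}
\item from $s_{j-1}$ to $s_j$, for $-M<j\le L$;
\item from $s_j$ to $z_j$ and from $z_j$ to $s_{j-1}$, for $1\le j\le L$;
\item from each cell vertex $(q,\lambda,\mu)$ to $\lambda$ and $\mu$ in each adjacent layer of labels;
\item from each vertex of cell $1$ to $s_0$;
\item to $g$ from each vertex of cell $h$ whose state is accepting.
\end{itemize}
Let $\beta=M+L+2$, which is one more than the number of layers.

Deleting the labels and $s_0,\ldots,s_L$ from $H-\{r,g\}$ leaves the disjoint union of the cells and a path. So $H-\{r,g\}$ has pathwidth $O(h)$, independently of $M$. For a sufficiently large constant $\kappa$ we can thus choose $M\geq1$ so that $\beta=\kappa h$ and the instance is valid.

A \emph{spine} is a set with one vertex in each layer, in which the vertices of consecutive layers are adjacent.

\medskip
\emph{From words to plays.} Suppose that there is a common word. Add $s_{-M+1},\ldots,s_L$. For $j=L,\ldots,1$, add $z_j$ and delete $s_j$. Now process the word letter by letter. Suppose that all cell vertices of the current spine have the form $(\cdot,\lambda,\mu)$ and all its labels are $\lambda$. Replace each label by $\mu$. Then replace each cell vertex by its out-neighbor $(\cdot,\mu,\nu)$ on an accepting run, where $\nu$ carries the next letter (any letter, if the word has ended). Each replacement is an addition followed by a deletion, and results in a spine. At the end, add $g$.

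\medskip
\emph{From plays to words.} Consider the configurations that immediately precede additions in a winning play. They have at most $\beta-1$ vertices, and arcs of $H-g$ join equal or consecutive layers. So each of them that meets layer $L$ is a spine. The last one meets layer $L$ and the first does not. Take the longest final run of them that all meet layer $L$.

The only arc entering layer $L$ from layer $L-1$ is $(s_{L-1},s_L)$. So the first spine of the run contains $s_L$. The only neighbor of $s_j$ in layer $j-1$ is $s_{j-1}$, so this spine is $\{s_{-M},\ldots,s_L\}$. Each later spine is equal to its predecessor or arises from it by replacing one vertex $y$ with an out-neighbor $y'$ of the predecessor in the same layer.

Consider a replacement in a layer $j$ that contains a cell. If one of $y,y'$ is $s_j$, the other is $z_j$. Indeed, for $j>1$ both are adjacent to $s_{j-1}$, and for $j=1$ both are adjacent to $s_2$ or both to $z_2$. We read $s_j$ as $z_j$ and ignore these replacements.

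In any other replacement, $y=(q,\lambda,\mu)$ and $y'=(q',\mu,\nu)$ are joined by an arc of the cell, because in $H-g$ a cell vertex has in-neighbors only in its own layer. We say that the cell \emph{advances}. The labels $\lambda,\mu,\nu$ have different phases. So the spine contains $\mu$ in each adjacent layer of labels. Consequently $\mu$ is one of the two labels of the current vertex of each neighboring cell.

Suppose that cell $i$ has advanced $d_i$ times. It has then produced labels $\lambda^i_0=*,\lambda^i_1,\ldots,\lambda^i_{d_i+1}$, where $\lambda^i_d$ has phase $d\bmod3$. Its current vertex carries the last two of them, and its automaton has a run on the letters of $\lambda^i_1,\ldots,\lambda^i_{d_i}$ to the current state. We claim that neighboring cells $i,i'$ always satisfy
\[|d_i-d_{i'}|\le1\qquad\text{and}\qquad\lambda^i_d=\lambda^{i'}_d\ \text{ for all } d\le\max\{d_i,d_{i'}\}.\]
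This holds initially. When cell $i$ advances for the $d$-th time, induction gives $d_{i'}\in\{d-2,d-1,d\}$. We have seen that $\lambda^i_d$ equals $\lambda^{i'}_{d_{i'}}$ or $\lambda^{i'}_{d_{i'}+1}$. Comparing phases gives $d_{i'}\ne d-2$ and $\lambda^i_d=\lambda^{i'}_d$, as claimed.

At the end, cell $h$ has read a word $\#y\$^h$, so $d_h=|y|+h+1$. Hence every $d_i$ is at least $|y|+2$, and every cell has read $\#y\$$. Thus all the original automata accept $y$, and the play has at least $|y|$ additions.
\end{proof}

\subsection{Consequences}

\begin{theorem}\label{thm:hard}
For each of edge, node and mixed search, the following hold.
\begin{enumerate}
\item Deciding whether $\cs(G)\le k$ is XNL-complete and W[1]-hard when parameterized by $k$.
\item Unless ETH fails, it cannot be decided in time $f(k)\cdot n^{o(k)}$.
\item There is $\varepsilon>0$ such that, for every sufficiently large $k$, infinitely many graphs $G$ have $\cs(G)\le k$ but no connected strategy with $k$ searchers and fewer than $|V(G)|^{\varepsilon k}$ moves.
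\end{enumerate}
\end{theorem}
\begin{proof}
Take $h$ automata and any $k\ge2\kappa(h+1)+3$. Lemmas~\ref{lem:thin}, \ref{lem:automata} and~\ref{lem:pebble} give a graph $G$ such that $\cs(G)\le k$ if and only if the automata accept a common word. The constructions are explicit and can be carried out in space logarithmic in $k$ and the input size.

Deciding whether $h$ given automata accept a common word is XNL-complete with parameter $h$ \cite{Wehar}. Together with Theorem~\ref{thm:alg}, this gives XNL-completeness.

Given a graph in which we seek a clique of size $h$, let automaton $j$ accept the sequences $v_1\cdots v_h$ of vertices in which $v_j$ is adjacent to all later vertices. It has polynomial size, and the common words are the ordered $h$-cliques. The clique problem is W[1]-hard, and under ETH it has no $f(h)n^{o(h)}$-time algorithm \cite{CHKX}. As we can take $k=O(h)$, this completes (a) and proves (b).

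For (c), fix $k$ and take $h$ as large as possible, so that $h=\Omega(k)$. For large $N$, choose distinct primes $p_1,\ldots,p_h\in[N,2N]$. Let automaton $j$ be a cycle over a one-letter alphabet that accepts the lengths congruent to $-1$ modulo $p_j$. The shortest common word has length $p_1\cdots p_h-1\ge N^h-1$. By the three lemmas, every connected strategy with $k$ searchers has at least this many moves. For fixed $k$ the graph $G$ has $\Theta(N^2)$ vertices, so the number of moves is at least $|V(G)|^{h/3}$ for large $N$.
\end{proof}

The remaining two results need no complexity assumption. As in \cite{BGTZ}, parallel edges created by a contraction are merged.

\begin{theorem}\label{thm:mso}
For every sufficiently large $k$, the class of connected graphs with $\cs(G)\le k$ is not definable in monadic second-order logic. In particular, it is not characterized by finitely many forbidden contractions.
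\end{theorem}
\begin{proof}
Let $k\ge4\kappa+3$. Apply Lemmas~\ref{lem:automata} and~\ref{lem:pebble} to two paths that accept only ${+}^i$ and only ${+}^j$, respectively. The resulting graph $G_{ij}$ has $\cs(G_{ij})\le k$ if and only if $i=j$.

Take the vertices of $H$ outside the two cells, in both copies. Their number does not depend on $i$ or $j$. The graph $G_{ij}$ is obtained by gluing, along these vertices, a graph that depends only on $i$ and a graph that depends only on $j$.

For a fixed sentence and a fixed boundary size, boundaried graphs fall into finitely many classes such that the truth of the sentence in a gluing depends only on the classes of the two parts \cite{CE}. So for some $i\ne i'$ the sentence has the same value on $G_{ii}$ and $G_{i'i}$, and it does not define the class. Finally, having a fixed graph as a contraction is expressible in this logic.
\end{proof}

For connected pathwidth, gates give an infinite family of obstructions directly.

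\begin{theorem}\label{thm:cpw}
For every $k\ge11$, there are infinitely many contraction-minimal graphs of connected pathwidth greater than $k$.
\end{theorem}
\begin{proof}
Put $K=k+1$ and $w=K-5\ge7$. Take a path $r,y,u$ and two more vertices $v,g$. Add
\begin{itemize}
\item gates of width $w-1$ from $g$ to each of $r,y,u,v$, built with $K$ in place of $k$;
\item a \emph{barrier}, which is the $w$-th power of a path on $(K+2)w$ vertices, with its first vertex joined to $v$ and its last vertex joined to $g$;
\item $q\ge1$ disjoint cliques of size $w+2$, each completely joined to $u$ and $v$.
\end{itemize}
Let $F_q$ consist of two copies of this graph with their vertices $r$ identified.

\medskip
\emph{We have $\cpw(F_q)>k$.} Suppose that $(X_1,X_2,\ldots)$ is a connected path decomposition with bags of size at most $K$. We may assume that $|X_1|=1$. Work in a copy that contains no vertex of $X_1\setminus\{r\}$, and let $U_i$ be the part of $X_1\cup\cdots\cup X_i$ in this copy. If $U_i$ is nonempty, it is connected and contains $r$.

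Let $i$ be the least index such that $X_i$ is the last bag of some vertex $x$ of a gate or the barrier. For $j\le i$, all vertices of $U_j$ in the gates and the barrier belong to $X_j$. So $U_j$ crosses none of them, and $g\notin U_j$. Moreover, for each of $r,y,u,v$ that lies in $U_j$, the bag $X_j$ contains that vertex or its neighbor in the gate from $g$.

All neighbors of $x$ lie in $U_i$. Suppose that $x$ is in a gate. As $2(w-1)+1>K$, (G1) puts $x$ near an end of the gate. Then (G2) and $g\notin U_i$ contradict the connectivity of $U_i$.

So $x$ is in the barrier, and $X_i$ contains at least $w+1$ barrier vertices. By connectivity, $U_i$ contains $r,y,u,v$ and meets some clique $C$. This accounts for $w+5=K$ vertices of $X_i$ outside $C$. Hence some vertex of $C$ has its last bag before $X_i$. Let $X_j$ be the earliest last bag of a vertex of $C$. Then $C\subseteq X_j$ and $u,v\in U_j$, so also $r,y\in U_j$. This gives $|X_j|\ge w+6>K$, a contradiction.

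\medskip
\emph{Contracting any edge incident with a clique gives connected pathwidth at most $k$.} Say that the edge is in the second copy. After the contraction, this copy has a clique $C'$ of size $w+1$ whose outside neighbors are $u$ and $v$. Introduce the vertices in the following order, and keep each in the bag until all its neighbors have been introduced.
\begin{itemize}
\item In the first copy: $g$; the four gates, each with its head; the barrier, starting next to $g$; the cliques, one by one.
\item In the second copy: $y$; $u$; $C'$; $v$; the barrier, starting next to $v$; $g$; the four gates; the remaining cliques, one by one.
\end{itemize}
Every prefix is connected. While a gate is processed, the bag has at most $w$ gate vertices and five others. For a barrier or $C'$ it has at most $w+1$ vertices of that part and four others; in the first copy $y$ has already left. For the other cliques it has at most $w+2$ clique vertices and three others. So all bags have size at most $K$.

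\medskip
Contracting an edge does not increase connected pathwidth. Therefore a contraction of $F_q$ with connected pathwidth greater than $k$ merges no clique vertex with another vertex, and has more than $q$ vertices. Taking a minimal such contraction for each $q$ proves the theorem.
\end{proof}

\section{Open problems}\label{sec:open}

Under ETH, the optimal exponent of $n$ for deciding $\cs(G)\le k$ is not $o(k)$, and by Theorem~\ref{thm:alg} it is $O(k^2)$. We do not know which bound is closer to the truth. The quadratic bound comes only from the size of the set $Z$ in Lemma~\ref{lem:states}.

Our gates contain large cliques or their subdivisions. Is the connected search number fixed-parameter tractable on planar graphs?

Finally, we did not optimize the thresholds in Theorems~\ref{thm:mso} and~\ref{thm:cpw}. The obstruction set for connected mixed search with two searchers is finite \cite{BGTZ}. Is it finite for three?

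\end{document}
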